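\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{ques}[prop]{Question}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\brs}[1]{\left| #1 \right|}
\newcommand{\N}{\nabla}
\newcommand{\bN}{\bar{\nabla}}
\newcommand{\bg}{\bar{g}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\WW}{\mathcal W}
\newcommand{\XX}{\mathcal X}
\newcommand{\eps}{\epsilon}

\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Area}{Area}

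\begin{document}

\title{Ricci flow in cohomogeneity two}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the Ricci flow on a closed aspherical manifold exists for all time whenever the isometry group of the universal cover has an orbit of codimension at most two. For invariant metrics on principal torus bundles of any rank over surfaces of genus at least two, we prove that the curvature is $O(1/t)$, that the Yang-Mills energy tends to zero, and that the thick part of the base becomes hyperbolic. No bound on the diameter is assumed. On the trivial bundle over $S^2$ a cylindrical singularity forms in finite time. An appendix contains an area estimate for surfaces of almost nonnegative curvature.
\end{abstract}

\maketitle

\section{Introduction}

Let $M^n \to \Sigma$ be a principal $T^N$-bundle over a closed connected oriented surface, so that $n = N+2$. An invariant metric $\bg$ on $M$ consists of a metric $g$ on $\Sigma$, a connection with curvature $F$, and a family $G$ of flat metrics on the fibres. The Ricci flow
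\begin{gather*}
\frac{\partial}{\partial t} \bg = -2 \Rc_{\bg}
\end{gather*}
couples the Ricci flow of $g$ to a Yang-Mills flow for the connection and a harmonic map flow for $G$. Such systems, and their versions with monodromy or nilpotent fibres, model Ricci flows which collapse with bounded curvature \cite{Lott, LT}. A solution is called \emph{immortal} if it exists for all $t \geq 0$, and \emph{Type III} if in addition $\brs{\Rm} \leq C/t$. Lott's analysis of the long time behaviour \cite{Lott} takes the Type III bound as a hypothesis.

On aspherical manifolds with more symmetry much is known. Homogeneous flows on $\R^n$ are immortal \cite{Lafuente} and Type III \cite{Bohm}. Over a circle, both properties were proved by Lott and \v{S}e\v{s}um for $T^2$ fibres \cite{LS}, by Gindi and Streets for nilpotent fibres in dimension four \cite{GS}, and recently by Wood for all nilpotent fibres \cite{Wood}. Over a surface, the results we know of for $n \geq 4$ remove one of the three unknowns. Freezing $G$ gives the Ricci Yang-Mills flow, which was analyzed by Streets \cite{Streets1, Streets2}. Setting $F = 0$ gives a harmonic Ricci flow, for which long time existence in positive genus is due to Buzano and Rupflin \cite{BR}. When $n=3$ one has the study of warped products in \cite{LS}, and the general theory of Perelman and Bamler \cite{Bam0}. This leaves the following question.

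\begin{ques} \label{question}
Is a Ricci flow of cohomogeneity two on an aspherical manifold immortal? Is it Type III?
\end{ques}

We answer the first part for every symmetry group and in every dimension.

\begin{thm} \label{existence}
Let $(M, \bg_0)$ be a closed aspherical Riemannian manifold. If the isometry group of the universal cover has an orbit of codimension at most two, then the Ricci flow starting at $\bg_0$ is immortal.
\end{thm}

This covers invariant metrics on bundles with torus or nilmanifold fibres over aspherical surfaces and $2$-orbifolds, with any monodromy and any connection. In codimension three neckpinches become possible, and the proof describes those singularities too.

\begin{thm} \label{singularities}
Let $(\tM^n, \bg_0)$ be a complete simply connected manifold with cocompact isometry group. Let $\GG$ be a closed connected group of isometries, with maximal compact subgroup $\KK$, and suppose that $k := \dim \GG - \dim \KK \geq n-3$. If the Ricci flow starting at $\bg_0$ becomes singular in finite time, then a sequence of blowups converges smoothly to $\R^k \times \XX'$, where $\XX'$ is a finite quotient of the round $S^2$, $S^3$ or $S^2 \times \R$. If $k \geq n-2$, then $k = n-2$ and $\XX' = S^2$.
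\end{thm}

We answer the second part of Question \ref{question} for all principal torus bundles over surfaces of higher genus. Write $V(t)$ and $R$ for the area and scalar curvature of $g(t)$, and $P = \frac14 \brs{G^{-1} dG}^2$ for the energy density of $G$.

\begin{mainthm}
Let $\bg(t)$ be the Ricci flow of an arbitrary invariant metric on a principal $T^N$-bundle $M \to \Sigma$.
\begin{enumerate}
\item If $\chi(\Sigma) < 0$, the flow is immortal and Type III, and
\begin{gather} \label{limits}
\lim_{t \to \infty} \frac{V(t)}{t} = -4\pi\chi(\Sigma), \qquad \lim_{t \to \infty} \int_\Sigma \left( P + \brs{F}^2 \right) dV = 0.
\end{gather}
For each $\iota > 0$ we have $tR \to -1$ and $t (P + \brs{F}^2) \to 0$ uniformly on the set where the injectivity radius of $g(t)$ is at least $\iota \sqrt t$. This set is nonempty when $\iota$ is small and $t$ is large.
\item If $\chi(\Sigma) = 0$, the flow is immortal. If moreover the bundle is trivial, the flow is Type III and (\ref{limits}) holds.
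\item If $\chi(\Sigma) > 0$ and the bundle is trivial, the flow becomes singular in finite time, and a sequence of blowups converges to $S^2 \times \R^N$.
\end{enumerate}
\end{mainthm}

The connection is not assumed to be flat in any of these cases. By passing to a finite cover, part (1) extends to finite monodromy and to hyperbolic base orbifolds. We do not prove the Type III bound for infinite monodromy, or for nontrivial bundles over $T^2$.

The proof of the Main Theorem resembles in outline the argument of \cite{Streets1}. There the Dirichlet energy of a conformal factor and the Yang-Mills energy are controlled together by a monotone functional, Gauss-Bonnet converts this into a bound on the area, and the resulting integral estimates stop curvature from concentrating. For us the conformal class moves, and the Liouville energy is no longer monotone (see \cite{BR}). We take the conformal factor from the ground state of a Schr\"odinger operator instead, as in \cite{FCS}, and we use Lott's version \cite{Lott} of the expander entropy \cite{FIN}. That entropy only controls the Yang-Mills energy against a weight, which may degenerate exactly where curvature concentrates. The main new estimate, Proposition \ref{unweighted}, removes the weight. Deducing a Type III bound from sharp area growth by blowing up is an idea of \cite{LS}.

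Theorems \ref{existence} and \ref{singularities} use different tools, namely Bamler's structure theory \cite{Bam1, Bam2, Bam3}. The new point is that noncompact orbits cannot shrink in finite time, because the conjugate heat flow contracts Wasserstein distances \cite{MT}. Related uses of monotonicity appear in \cite{IK, Bam4}, and for homogeneous flows the splitting of blowups is due to B\"ohm \cite{Bohm}.

Section 2 reduces the flow to the base, and Section 3 proves the integral estimates. Section 4, which is independent of these, proves Theorems \ref{existence} and \ref{singularities}. Section 5 finishes the proof of the Main Theorem. Section 6 discusses what remains open, and Section 7 is an appendix on surfaces.

\section{Reduction to the Base Surface}

Let $X_1, \dots, X_N$ be the standard generators of the action of $T^N = \R^N/\mathbb Z^N$, and set
\begin{gather*}
G_{ij} = \bg(X_i, X_j), \qquad \psi = \tfrac12 \log \det G, \qquad \brs{F}^2 = g^{\alpha\gamma} g^{\beta\delta} G_{ij} F^i_{\alpha\beta} F^j_{\gamma\delta},\\
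P = \tfrac14 g^{\alpha\beta} \tr \left( G^{-1} \partial_\alpha G \, G^{-1} \partial_\beta G \right), \qquad Q = R - P - \tfrac14 \brs{F}^2.
\end{gather*}
Barred quantities, as well as $\Rc$ and $\Rm$, refer to $\bg(t)$. The symbols $\N, \Delta, R, dV$ refer to $g(t)$. We put $\square = \partial_t - \bar\Delta$ and $\chi = \chi(\Sigma)$. Invariant functions on $M$ are identified with functions on $\Sigma$, so that
\begin{gather*}
\bar\Delta u = \Delta u + \langle \N\psi, \N u \rangle, \qquad \int_M u \, d\bar V = \int_\Sigma u e^\psi dV.
\end{gather*}
Note that $\brs{\N \psi}^2 \leq N P$. Constants $c, C > 0$ may depend on the initial metric. We use freely the standard bound $\bar R \geq -n/2t$.

\begin{lemma} \label{formulas}
Along an invariant Ricci flow,
\begin{gather}
\bar R = Q - 2\Delta\psi - \brs{\N\psi}^2, \label{scalar}\\
G^{ij} \langle \bN X_i, \bN X_j \rangle = 2P + \tfrac14 \brs{F}^2, \label{gradX}\\
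\square G_{ij} = -2 \langle \bN X_i, \bN X_j \rangle, \qquad \square \psi = -\tfrac14 \brs{F}^2, \label{boxG}\\
V'(t) = -4\pi\chi + \int_\Sigma \left( P + \tfrac12 \brs{F}^2 \right) dV. \label{area}
\end{gather}
\begin{proof}
Equation (\ref{scalar}) is O'Neill's formula, see \cite[Section 4]{Lott}. At a given point change basis so that $G = I$, and let $e_\alpha$ be an orthonormal horizontal frame. The only nonzero components of the skew tensor $\bN X_i$ are
\begin{gather*}
\langle \bN_{e_\alpha} X_i, X_j \rangle = - \langle \bN_{X_j} X_i, e_\alpha \rangle = \tfrac12 \partial_\alpha G_{ij}, \qquad \langle \bN_{e_\alpha} X_i, e_\beta \rangle = \tfrac12 F^i_{\alpha\beta},
\end{gather*}
which gives (\ref{gradX}). A Killing field satisfies $\bar\Delta X = -\Rc(X)$, hence $\square \brs{X}^2 = -2 \brs{\bN X}^2$. Together with $\square\psi = \frac12 G^{ij} \square G_{ij} + 2P$ this proves (\ref{boxG}). Finally $V = \int_M e^{-\psi} d\bar V$, so
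\begin{gather*}
V' = -\int_\Sigma \left( \bar R + \partial_t \psi \right) dV = \int_\Sigma \left( \tfrac14 \brs{F}^2 - Q \right) dV,
\end{gather*}
and (\ref{area}) follows from Gauss-Bonnet.
\end{proof}
\end{lemma}

\begin{lemma} \label{fibres}
If $\chi < 0$, or if the bundle is trivial, then for as long as the flow exists
\begin{gather} \label{Gbound}
c I \leq G \leq C I.
\end{gather}
\begin{proof}
The upper bound follows from (\ref{boxG}) and the maximum principle. For the lower bound, observe that the lift of $F(0)$ to the universal cover of $\Sigma$ has a bounded primitive. This is clear for a trivial bundle. If $\chi < 0$, the cover is bi-Lipschitz to the hyperbolic plane, where radial integration of a bounded $2$-form gives a bounded $1$-form.

Subtracting this primitive from the initial connection form gives bounded closed $1$-forms on the universal cover $\tM$. These are the differentials of Lipschitz functions $y^1, \dots, y^N$ with $X_j y^i = \delta^i_j$. Evolve the $y^i$ by $\square y^i = 0$. The identity $X_j y^i = \delta^i_j$ persists, since the heat flow commutes with isometries. The Lipschitz bound also persists, since $\square \brs{\bN y}^2 = -2\brs{\bN^2 y}^2$. Thus for $v \in \R^N$ and $X_v = \sum v_j X_j$ we have
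\begin{gather*}
\brs{v}^2 = X_v \left( \textstyle\sum v_i y^i \right) \leq C \brs{v} \brs{X_v}. \qedhere
\end{gather*}
\end{proof}
\end{lemma}

\section{Integral Estimates}

For a smooth positive function $\rho$ on $\Sigma$ with $\int \rho \, dV = 1$, define
\begin{gather*}
\FF(\rho) = \int_\Sigma \left( \brs{\N \log\rho}^2 + Q \right) \rho \, dV, \qquad \WW(\rho) = t \FF(\rho) + \int_\Sigma \rho \log (t\rho) \, dV.
\end{gather*}
Let $\lambda(t)$ and $\mu(t)$ be their infima at time $t$. We call $\rho(t)$ a \emph{conjugate heat flow} if $w = \rho e^{-\psi}$ solves $-\partial_t w = \bar\Delta w - \bar R w$ on $M$. The following is a weak form of Lott's monotonicity formula \cite[Section 4.2]{Lott}.

\begin{prop} \label{monotone}
Along a conjugate heat flow put $Z = \FF(\rho) - \frac14 \int \brs{F}^2 \rho \, dV$. Then
\begin{gather} \label{dW}
\ddt \WW(\rho) \geq t \left( Z + \frac1t \right)^2 + \frac14 \int_\Sigma \brs{F}^2 \rho \, dV.
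\end{gather}
Furthermore $\mu$ is nondecreasing and $\lambda(t) \geq -1/t$.
\begin{proof}
By (\ref{scalar}), $\FF(\rho) = \int_M (\brs{\N\log w}^2 + \bar R) w \, d\bar V$ is Perelman's energy \cite{Perelman}. Hence
\begin{gather*}
\ddt \FF = 2\int_M \brs{S}^2 w \, d\bar V, \qquad S = \Rc - \bN^2 \log w.
\end{gather*}
The integral of $\tr S$ against $w \, d\bar V$ is $\FF$. The vertical trace of $S$ equals $-\partial_t\psi - \langle \N\psi, \N\log w \rangle$, and by (\ref{boxG}) its integral is $\frac14 \int \brs{F}^2 \rho \, dV$. So the horizontal trace has integral $Z$. As the horizontal space has dimension two, Cauchy-Schwarz gives $\FF' \geq Z^2$. Also
\begin{gather*}
\ddt \int_\Sigma \rho\log\rho \, dV = \ddt \int_M (\log w + \psi) w \, d\bar V = \FF - \frac14 \int_\Sigma \brs{F}^2 \rho \, dV = Z.
\end{gather*}
Therefore $\WW' \geq \FF + tZ^2 + Z + 1/t$, which is (\ref{dW}). Solving backwards from arbitrary data shows that $\mu$ is nondecreasing. If $\FF < 0$ at time $t_1$, then $Z \leq \FF < 0$ on $[0,t_1]$. There $\FF' \geq \FF^2$, which forces $\FF \geq -1/t_1$ at time $t_1$.
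\end{proof}
\end{prop}

The number $\lambda$ is the lowest eigenvalue of $-4\Delta + Q$. Write its positive eigenfunction as $e^{-\phi/2}$. Then
\begin{gather} \label{ground}
Q + 2\Delta\phi - \brs{\N\phi}^2 = \lambda, \qquad \FF(\rho) - \lambda = \int_\Sigma \brs{\N\log\rho + \N\phi}^2 \rho \, dV.
\end{gather}
An analogue of the energy of \cite{Streets1} is
\begin{gather*}
\EE(t) = \int_\Sigma \left( \brs{\N\phi}^2 + P + \tfrac14 \brs{F}^2 \right) dV.
\end{gather*}
Integrating the first equation in (\ref{ground}) and using Gauss-Bonnet gives
\begin{gather} \label{GB}
\EE = 4\pi\chi - \lambda V \leq 4\pi\chi + \frac{V}{t}.
\end{gather}
So the area controls the energy, while by (\ref{area}) the energy controls the growth of the area. In the rest of this section we assume that the flow is immortal.

\begin{lemma} \label{linear}
For $t \geq 1$ we have $V \leq Ct$ and $\EE \leq C$. Moreover, either $V/t \to 0$, or $\mu$ has a finite limit $\mu_\infty$ and $V \geq ct$.
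\begin{proof}
By Jensen's inequality, $\lambda \geq -1/t$, and $\int Q \, dV \leq 8\pi$, we have
\begin{gather} \label{mubounds}
-1 + \log\frac{t}{V} \leq \mu(t) \leq \WW\left( \frac1V \right) \leq \frac{8\pi t}{V} + \log\frac{t}{V}.
\end{gather}
Since $\mu(t) \geq \mu(1)$, the right side bounds $t/V$ from below, and then (\ref{GB}) bounds $\EE$. If $\mu \to \infty$, the right side shows that $t/V \to \infty$. Otherwise the left side bounds $t/V$ from above.
\end{proof}
\end{lemma}

\begin{lemma} \label{weight}
Suppose that $\mu$ has a finite limit. Then there is a conjugate heat flow $\rho$ on $[0,\infty)$ such that
\begin{gather}
\lim_{s \to \infty} \int_s^{2s} \left( \FF(\rho) - \lambda \right) dt = 0, \label{nearground}\\
\limsup_{t \to \infty} \frac1t \Area \{ t\rho \leq \delta \} \leq \frac{C}{\log(1/\delta)} \quad \text{for all small } \delta > 0. \label{smallset}
\end{gather}
\begin{proof}
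Let $\rho_j$ be a conjugate heat flow on $[0,j]$ with $\WW(\rho_j) \leq \mu(j) + 1/j$ at time $j$. These are positive solutions of unit mass on a closed manifold. By the heat kernel representation, a subsequence converges smoothly on compact time intervals to a positive solution $\rho$. By (\ref{dW}) we have $\mu(t) \leq \WW(\rho(t)) \leq \mu_\infty$. In particular both terms on the right of (\ref{dW}) are integrable on $[1,\infty)$. Since
\begin{gather*}
0 \leq \FF(\rho) - \lambda \leq \left( Z + \frac1t \right) + \frac14 \int_\Sigma \brs{F}^2 \rho \, dV,
\end{gather*}
Cauchy-Schwarz gives (\ref{nearground}).

Now fix a small $\eps > 0$, and put $u = 1/V$ and $\rho_\eps = (1-\eps)\rho + \eps u$. The functional $\FF$ is convex, and
\begin{align*}
(1-\eps) \int \rho\log\rho + \eps \int u \log u - \int \rho_\eps \log\rho_\eps &= (1-\eps) \int \rho \log\frac{\rho}{\rho_\eps} + \eps \int u \log\frac{u}{\rho_\eps}\\
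&\geq \eps \int u \log\frac{u}{\rho_\eps}.
\end{align*}
Hence $\mu \leq \WW(\rho_\eps) \leq (1-\eps)\mu_\infty + \eps\WW(u) - \eps\int u \log(u/\rho_\eps)$. Using (\ref{mubounds}) and $V \geq ct$, we conclude that
\begin{gather*}
\int_\Sigma \left( u \log\frac{u}{\rho_\eps} - u + \rho_\eps \right) dV \leq \WW(u) - \mu + \frac{\mu_\infty - \mu}{\eps} \leq C + o(1).
\end{gather*}
The integrand is nonnegative, and it is at least $u(\log(1/2\eps) - 1)$ where $\rho \leq \eps u$. As $V \leq Ct$, taking $\eps = C\delta$ proves (\ref{smallset}).
\end{proof}
\end{lemma}

We can now estimate the energy with no weight. The idea is to cut off by a function of the conjugate heat flow itself. With this choice the cross terms cancel, and the scalar curvature appears with a favourable sign.

\begin{prop} \label{unweighted}
If the flow is immortal and (\ref{Gbound}) holds, then
\begin{gather*}
\lim_{s \to \infty} \frac1s \int_s^{2s} \int_\Sigma \left( P + \brs{F}^2 \right) dV dt = 0.
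\end{gather*}
\begin{proof}
Put $E = P + \brs{F}^2$ and $\beta = \tr G$. By (\ref{gradX}), (\ref{boxG}) and (\ref{Gbound}),
\begin{gather*}
0 < \beta \leq C, \qquad \square\beta \leq -cE, \qquad \brs{\psi} \leq C.
\end{gather*}
Therefore
\begin{gather*}
\ddt \int_M \beta \, d\bar V = \int_M \left( \square\beta - \bar R \beta \right) d\bar V \leq -c \int_\Sigma E \, dV + \frac{CV}{t}.
\end{gather*}
If $V/t \to 0$, integrating over $[s,2s]$ finishes the proof. Otherwise let $\rho$ be given by Lemma \ref{weight}, and let $w = \rho e^{-\psi}$. From $\ddt \int_M \beta w \, d\bar V = \int_M (\square\beta) w \, d\bar V$ we get
\begin{gather} \label{weighted}
\int_0^\infty \int_\Sigma E \rho \, dV dt < \infty.
\end{gather}

For any smooth function $\Psi$ of one variable,
\begin{gather*}
\left( -\partial_t - \bar\Delta + \bar R \right) \Psi(w) = -\Psi'' \brs{\N w}^2 + \bar R \left( \Psi - w\Psi' \right),
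\end{gather*}
and so
\begin{gather} \label{cutoff}
\ddt \int_M \Psi(w) \beta \, d\bar V = \int_M \left[ \Psi \, \square\beta + \beta \Psi'' \brs{\N w}^2 - \beta \bar R \left( \Psi - w\Psi' \right) \right] d\bar V.
\end{gather}
Fix a smooth nondecreasing function $\theta$ which equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Fix a large number $L$. On the time interval $[s,2s]$ set
\begin{gather*}
h = -\log(sw), \qquad \Psi(w) = \theta(h/L).
\end{gather*}
Then $\Psi - w\Psi' = \theta + \theta'/L$ lies in $[0,C]$ and vanishes where $h \leq L$. Also
\begin{gather*}
\Psi'' \brs{\N w}^2 = \left( \frac{\theta'}{L} + \frac{\theta''}{L^2} \right) \brs{\N h}^2
\end{gather*}
vanishes where $h \geq 2L$. Integrating (\ref{cutoff}) and using $\bar R \geq -n/2s$, we find
\begin{gather} \label{lowweight}
c \int_s^{2s} \int_{\{h \geq 2L\}} E \, dV dt \leq C \sup_{[s,2s]} \Area\{ h \geq L \} + \frac{C}{L} \int_s^{2s} \int_{\{h \leq 2L\}} \brs{\N h}^2 dV dt,
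\end{gather}
with $c, C$ independent of $L$ and $s$.

Where $h \geq L$ we have $t\rho \leq Ce^{-L}$. By (\ref{smallset}), the first term on the right is at most $Cs/L$ for large $s$. Where $h \leq 2L$ we have $1 \leq Ce^{2L} s\rho$. Since
\begin{gather*}
\brs{\N h} \leq \brs{\N\log\rho + \N\phi} + \brs{\N\phi} + \brs{\N\psi},
\end{gather*}
it follows from (\ref{ground}) that
\begin{gather*}
\int_{\{h \leq 2L\}} \brs{\N h}^2 dV \leq Ce^{2L} s \left( \FF(\rho) - \lambda \right) + C\EE.
\end{gather*}
By (\ref{nearground}) and Lemma \ref{linear}, the second term in (\ref{lowweight}) is also at most $Cs/L$ for large $s$. Lastly, by (\ref{weighted}),
\begin{gather*}
\int_s^{2s} \int_{\{h \leq 2L\}} E \, dV dt \leq Ce^{2L} s \int_s^{2s} \int_\Sigma E\rho \, dV dt = o(s).
\end{gather*}
Thus $\limsup_{s \to \infty} s^{-1} \int_s^{2s} \int_\Sigma E \, dV dt \leq C/L$, and $L$ was arbitrary.
\end{proof}
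\end{prop}

\begin{cor} \label{sharp}
If the flow is immortal and (\ref{Gbound}) holds, then $\chi \leq 0$, $\lambda \leq 0$, and
\begin{gather*}
V(t)/t \to -4\pi\chi, \qquad \EE(t) \to 0.
\end{gather*}
If $\chi < 0$ then also $t\lambda(t) \to -1$.
\begin{proof}
Summing Proposition \ref{unweighted} over dyadic intervals in (\ref{area}) gives $V(t) = -4\pi\chi t + o(t)$. Since $V > 0$ we have $\chi \leq 0$. The other claims follow from (\ref{GB}) and $\EE \geq 0$.
\end{proof}
\end{cor}

\section{Long Time Existence}

In this section $\tM$, $\GG$, $\KK$ and $k$ are as in Theorem \ref{singularities}, at first with no restriction on $k$. Let $\bg(t)$, $t \in [0,T)$, be the maximal complete Ricci flow with bounded curvature on compact time intervals. By uniqueness \cite{CZ} it retains all isometries of $\bg_0$. We suppose that $T < \infty$, so that the curvature is unbounded.

Let $\nu_{x,t;s}$ be the conjugate heat kernel measure at time $s$ based at $(x,t)$, and let $\NN_{x,t}(\tau)$ be the pointed Nash entropy. The curvature scale $r_{\Rm}(x,t)$ is the supremum of all $r$ such that $\brs{\Rm} \leq r^{-2}$ on the parabolic ball of radius $r$ about $(x,t)$. We need four results of Bamler, which hold for complete flows of this kind by \cite[Appendix A]{Bam4}.

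\begin{enumerate}
\item[(B1)] (\cite[Lemma 2.7]{Bam1}, cf. \cite{MT}.) The $1$-Wasserstein distance at time $s$ between $\nu_{x,t;s}$ and $\nu_{y,t;s}$ is at most $d_t(x,y)$.

\item[(B2)] (\cite[Section 3]{Bam1}.) Each $\nu = \nu_{x,t;s}$ has a \emph{centre} $z$. That is, with $\tau = t-s$ and a dimensional constant $H_n$,
\begin{gather*}
\int d_s^2(z,\cdot) \, d\nu \leq H_n \tau, \qquad \nu\{ d_s(z,\cdot) \geq r \} \leq 2 \exp\left( - \frac{(r - \sqrt{2H_n\tau})_+^2}{8\tau} \right).
\end{gather*}

\item[(B3)] (\cite[Section 5 and Theorem 10.2]{Bam1}.) The function $\NN_{x,t}(\tau)$ is nonpositive and nonincreasing. It is bounded below by Perelman's $\mu$-entropy of $\bg_0$ at scale $t$, hence uniformly for $\tau \leq t < T$, since $\bg_0$ has bounded geometry. There is $\eps_n > 0$ such that $\NN_{x,t}(r^2) \geq -\eps_n$ implies $\brs{\Rm}(x,t) \leq (\eps_n r)^{-2}$.

\item[(B4)] (\cite{Bam2} and \cite[Section 2 and Lemma 15.16]{Bam3}.) Consider pointed flows on $[-T_j,0]$, with $T_j \to \infty$, such that $\NN_{x_j,0}(\tau)$ converges to the same finite number $\NN_\infty$ for every $\tau > 0$. A subsequence converges to a possibly singular shrinking soliton. Its time $-1$ slice $\XX$ is the metric completion of a connected $n$-manifold $\RR$ on which $\Rc + \bN^2 f = \frac12 \bg$. The set $\XX \setminus \RR$ has dimension at most $n-4$, and $\NN_\infty = 0$ if $\XX = \R^n$. On the regular part of the limit spacetime, the metrics and conjugate heat kernels converge smoothly under embeddings $\Phi_j$, and the limit kernel is positive. For $p \in \RR$ the number $b(p) = \liminf r_{\Rm}(\Phi_j(p),-1)$ is positive, and $B(p, c\, b(p))$ is relatively compact in $\RR$ for some $c > 0$ independent of $p$.
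\end{enumerate}

Fix a point $o \in \tM$ and a norm $\|\cdot\|$ on the Lie algebra $\mathfrak g$ of $\GG$, whose elements we regard as Killing fields. Put
\begin{gather*}
D(x,t) = \int d_0(o,\cdot) \, d\nu_{x,t;0}.
\end{gather*}
This function solves the heat equation, and by (B1) it is $1$-Lipschitz at each time.

\begin{lemma} \label{killing}
Given $D_0$, there is $C$ such that whenever $t < T$ and $D(x,t) \leq D_0$,
\begin{gather}
\brs{Y}^2(x,t) + 2\int_0^t \int \brs{\bN Y}^2 d\nu_{x,t;s} \, ds \leq C \|Y\|^2 \quad \text{for all } Y \in \mathfrak g, \label{upper}\\
d_0(o,\gamma o) \leq d_t(x,\gamma x) + 2D_0 \quad \text{for all } \gamma \in \GG. \label{lower}
\end{gather}
\begin{proof}
A Killing field satisfies $\bN^2 Y = \Rm * Y$. Hence $Y$ and $\bN Y$ grow at most exponentially on $\tM \times [0,t]$, and at time zero $\brs{Y} \leq C\|Y\| e^{Cd_0(o,\cdot)}$. The heat kernel has Gaussian decay, so we may integrate $\square\brs{Y}^2 = -2\brs{\bN Y}^2$ against it. This shows that the left side of (\ref{upper}) equals $\int \brs{Y}^2 d\nu_{x,t;0}$. A centre of $\nu_{x,t;0}$ lies within $D_0 + \sqrt{H_n T}$ of $o$, so (\ref{upper}) follows from the tail bound in (B2).

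The Wasserstein distance from $\delta_o$ to $\nu_{x,t;0}$ is $D(x,t)$. Applying $\gamma$, so is the distance from $\delta_{\gamma o}$ to $\nu_{\gamma x,t;0}$. Now (\ref{lower}) follows from (B1) and the triangle inequality.
\end{proof}
\end{lemma}

\begin{prop} \label{splitting}
There is a sequence of blowups which converges as in (B4), with $\NN_\infty < 0$, such that $\RR$ is isometric to a product $\R^k \times \RR'$. The coordinate fields of $\R^k$ are limits of rescaled elements of $\mathfrak g$.
\begin{proof}
Choose $(x_j,t_j)$ with $\brs{\Rm}(x_j,t_j) \to \infty$. Since the full isometry group is cocompact, we can arrange that the centres of $\nu_{x_j,t_j;0}$ lie in a fixed compact set. Then $D(x_j,t_j) \leq D_0$ for some $D_0$. By (B3) there are $r_j \to 0$ with $\NN_{x_j,t_j}(r_j^2) < -\eps_n$.

Let $Y_a$ be a basis of $\mathfrak g$, and consider
\begin{gather*}
\tau \mapsto -\NN_{x_j,t_j}(\tau) + \sum_a \int_{t_j-\tau}^{t_j} \int \brs{\bN Y_a}^2 d\nu_{x_j,t_j;s} \, ds.
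\end{gather*}
Both terms are nondecreasing, and they are uniformly bounded by (B3) and (\ref{upper}). Divide $[r_j^2,r_j]$ into about $\sqrt{\log(1/r_j)}$ intervals of equal logarithmic length. On one of them, say $[\tau_j/A_j, A_j\tau_j]$, the increment of this function tends to zero, while $A_j \to \infty$ and $\tau_j \to 0$. After passing to a subsequence, (B4) applies to the flows $\tau_j^{-1} \bg(t_j + \tau_j t)$, with $\NN_\infty \leq -\eps_n$.

\smallskip
\emph{Parallel fields.} Rescale each $Y \in \mathfrak g$ to $\sqrt{\tau_j}\, Y$. This leaves its length and the spacetime integral of $\brs{\bN Y}^2$ unchanged. The image under $\Phi_j$ of a small regular ball has definite $\nu_{x_j,t_j;s}$-measure. By (B2) it lies within unrescaled distance $O(\sqrt{\tau_j})$ of a centre of that measure. The function $D(\cdot,s)$ is $1$-Lipschitz and has mean $D(x_j,t_j)$. Therefore $D \leq D_0 + 1$ on the image of any compact subset of the regular part, once $j$ is large.

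By (\ref{upper}) the rescaled fields are locally bounded, and by $\bN^2 Y = \Rm * Y$ so are their derivatives. Along a subsequence they converge smoothly on the regular part. By the choice of $\tau_j$ and the positivity of the limit kernel, the limits are parallel. We obtain a linear map from $\mathfrak g$ to the space of parallel vector fields on $\RR$.

\smallskip
\emph{The rank is at least $k$.} Let $\mathfrak n$ be the kernel of this map. Fix $p \in \RR$, and put $p_j = \Phi_j(p)$ and $s_j = t_j - \tau_j$. For $Y \in \mathfrak n$ we have $\brs{Y}(p_j,s_j) \to 0$. A Killing field has constant length along its own integral curves. So for any fixed product $\gamma = \exp Y^{(1)} \cdots \exp Y^{(m)}$ with $Y^{(i)} \in \mathfrak n$,
\begin{gather*}
d_{s_j}(p_j,\gamma p_j) \leq \sum_i \big| Y^{(i)} \big| (p_j,s_j) \to 0.
\end{gather*}
By (\ref{lower}), $d_0(o,\gamma o) \leq 2D_0 + 2$. This bound does not depend on $\gamma$, so the group generated by $\exp\mathfrak n$ has compact closure. That closure is conjugate to a subgroup of $\KK$, whence $\dim\mathfrak n \leq \dim\KK$. Thus we can choose orthonormal parallel fields $E_1, \dots, E_k$ on $\RR$ which are limits of Killing fields.

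\smallskip
\emph{Splitting.} Let $q$ lie on the integral curve of $E_a$ through $p$. Then $\Phi_j(q)$ is at rescaled distance $o(1)$ from the $\GG$-orbit of $\Phi_j(p)$. The curvature scale is $\GG$-invariant and $1$-Lipschitz, so $b(q) = b(p)$. By (B4) the curve keeps a definite distance from $\XX \setminus \RR$, and hence $E_a$ is complete. The functions $y_a = 2E_a f$ satisfy
\begin{gather*}
\bN y_a = E_a - 2\Rc(E_a) = E_a.
\end{gather*}
So the commuting isometric flows of the $E_a$ identify $\RR$ with $\R^k \times \RR'$, where $\RR' = \{ y_1 = \dots = y_k = 0 \}$.
\end{proof}
\end{prop}

\begin{proof}[Proof of Theorem \ref{singularities}]
By Proposition \ref{splitting}, $\XX = \R^k \times \XX'$, where $\XX'$ is the completion of $\RR'$. If $\XX' \neq \RR'$, then $\XX \setminus \RR$ contains a copy of $\R^k$, which is impossible for $k \geq n-3$. So $\XX'$ is a complete smooth gradient shrinking soliton of dimension $n-k \leq 3$, and the convergence is smooth everywhere. A complete flat shrinking soliton is Euclidean, so $\XX'$ is not flat, because $\NN_\infty < 0$. By the classification in dimensions two and three (see \cite{CCZ}), $\XX'$ is a finite quotient of $S^2$, $S^3$ or $S^2 \times \R$. In particular $n-k \geq 2$. If $n-k = 2$ then $\XX' = S^2$, since $\tM$ is orientable.
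\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Let $\GG$ be the identity component of the isometry group of the universal cover $\tM$. We use a theorem of Farb and Weinberger \cite[Theorem 1.2 and Section 3]{FW}: since $M$ is closed and aspherical, every stabilizer in $\GG$ is a maximal compact subgroup, and $\tM \to \tM/\GG$ is a fibre bundle over a contractible manifold. So every orbit has dimension $k$, and $k \geq n-2$ by hypothesis.

Suppose that $T < \infty$. By Theorem \ref{singularities} we have $k = n-2$, so $\tM/\GG$ is a plane, and the blowups converge to $\R^{n-2} \times S^2$. The first factor is spanned by limits of Killing fields. Hence for large $j$ the sphere $\Phi_j(\{0\} \times S^2)$ is transverse to the orbits. It then projects by a local diffeomorphism to the plane, which is absurd.
\end{proof}

\section{Convergence Results}

We return to the setting of Sections 2 and 3 and prove the Main Theorem. If $\chi \leq 0$ then $M$ is aspherical, and the flow is immortal by Theorem \ref{existence}. If $\chi > 0$ and the bundle is trivial, then the flow is not immortal, by Lemma \ref{fibres} and Corollary \ref{sharp}. Theorem \ref{singularities} with $\GG = \R^N$ then gives part (3).

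From now on suppose that $\chi < 0$, or that $\chi = 0$ and the bundle is trivial. Then (\ref{Gbound}) holds, and Corollary \ref{sharp} gives (\ref{limits}). To bound the curvature we use the conformal metric $\hat g = e^{2\psi} g$, which is uniformly equivalent to $g$. By (\ref{scalar}) and (\ref{ground}), its Gauss curvature $\hat K$ has two expressions:
\begin{align}
2e^{2\psi} \hat K &= \bar R + P + \tfrac14 \brs{F}^2 + \brs{\N\psi}^2 \label{K1}\\
&= \lambda + P + \tfrac14 \brs{F}^2 + \brs{\N\phi}^2 - 2\Delta(\phi + \psi). \label{K2}
\end{align}
The first bounds $\hat K$ from below. The second shows that it cannot concentrate when $\EE$ is small.

When $\bg$ is multiplied by $\Lambda$, we multiply the $X_i$ by $\Lambda^{-1/2}$. Then $G$, $\psi$ and $\EE$ are unchanged, while $P$, $\brs{F}^2$ and $\lambda$ scale like curvature. Suppose that a rescaled metric has bounds on $\Rm$ and all its derivatives. The equation $\bN^2 X_i = \Rm * X_i$ and (\ref{Gbound}) then bound $\bN^2 X_i$. Interpolation along geodesics bounds $\bN X_i$, and bounds on all higher derivatives follow. In particular $P$, $\brs{F}^2$, $R$ and $\hat K$ are then uniformly bounded and uniformly Lipschitz.

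\begin{prop} \label{typeIII}
There is a constant $C$ such that $\brs{\Rm} \leq C/t$ for all $t > 0$.
\begin{proof}
Suppose not. Then there are $(x_j,t_j)$, with $t_j \to \infty$, such that $\Lambda_j = \brs{\Rm}(x_j,t_j)$ satisfies
\begin{gather*}
t_j \Lambda_j = \max_{M \times [0,t_j]} t\brs{\Rm} \to \infty.
\end{gather*}
We work with the metrics $\Lambda_j \bg(t_j)$. Since $\brs{\Rm} \leq 2\Lambda_j$ on $[t_j/2,t_j]$, Shi's estimates give uniform bounds on their curvature and all its derivatives. They also satisfy $\bar R \geq -o(1)$, so $\hat K \geq -o(1)$ by (\ref{K1}).

We claim that $\liminf_j \max_\Sigma \hat K > 0$. Otherwise, along a subsequence, $\bar R$, $P$ and $\brs{F}^2$ all tend to zero uniformly, by (\ref{K1}). Then $\bN X_i \to 0$ by (\ref{gradX}), and $\bN^2 X_i \to 0$ by interpolation. For a Killing field, $\bN^2 X_i$ is the curvature tensor with $X_i$ inserted in one slot. So every component of $\Rm$ with a vertical argument tends to zero. The only other component is the horizontal sectional curvature, which is $\frac12 \bar R + o(1)$. This contradicts $\brs{\Rm}(x_j) = 1$.

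Since $\hat K$ is uniformly bounded and Lipschitz, there are $a \in (0,1)$ and $y_j \in \Sigma$ such that
\begin{gather*}
-o(1) \leq \hat K \leq 1/a \ \text{ on } \Sigma, \qquad \hat K \geq a \ \text{ on } B_{\hat g}(y_j,a).
\end{gather*}
By Lemma \ref{bump} below, the area of $B_{\hat g}(y_j,a)$ is bounded below. By volume comparison so is the area of $B_{\hat g}(y_j,a/2)$. Hence $\eta = (a - d_{\hat g}(y_j,\cdot))_+$ satisfies
\begin{gather*}
\int_\Sigma \eta \hat K \, d\hat V \geq c, \qquad \int_\Sigma \brs{\N\eta}^2 dV \leq C,
\end{gather*}
where we used the conformal invariance of the Dirichlet integral. On the other hand, (\ref{K2}) and $\lambda \leq 0$ give
\begin{gather*}
2\int_\Sigma \eta \hat K \, d\hat V \leq a \, \EE(t_j) + 2\int_\Sigma \langle \N\eta, \N(\phi+\psi) \rangle \, dV \leq C\left( \EE(t_j) + \sqrt{\EE(t_j)} \right).
\end{gather*}
This tends to zero by Corollary \ref{sharp}, a contradiction.
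\end{proof}
\end{prop}

It remains to identify the thick part when $\chi < 0$. By Proposition \ref{typeIII} and Shi's estimates, the functions $P$, $\brs{F}^2$ and $R$ of the metrics $\bg(t)/t$ are uniformly bounded and Lipschitz for $t \geq 1$. Take $t_j \to \infty$ and points $y_j$ at which $g(t_j)/t_j$ has injectivity radius at least $\iota$. Small balls about $y_j$ have area bounded below in terms of their radius, so $\EE \to 0$ forces $(P + \brs{F}^2)(y_j) \to 0$. By (\ref{ground}),
\begin{gather*}
R - \lambda = P + \tfrac14 \brs{F}^2 + \brs{\N\phi}^2 - 2\Delta\phi,
\end{gather*}
and the right side tends to zero when integrated against Lipschitz cutoff functions on these balls. The rescaled eigenvalue tends to $-1$ by Corollary \ref{sharp}, so $R(y_j) \to -1$. Finally, a closed surface with bounded curvature and everywhere sufficiently small injectivity radius has zero Euler characteristic \cite{CG}. So the thick part is nonempty for small $\iota$, and the Main Theorem is proved. \qed

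\section{Conclusions}

The existence half of Question \ref{question} is now settled. The Type III half is settled for principal torus bundles, except for nontrivial bundles over $T^2$. It remains open for those, for infinite monodromy, and for nonabelian fibres.

Proposition \ref{monotone} and Lemmas \ref{linear} and \ref{weight} hold for every immortal invariant flow on a principal bundle. What is missing in general is the lower bound in (\ref{Gbound}), which fails already for the homogeneous flow on a nilmanifold. Its role can be seen in the quotient of flat $\R^3$ by a screw motion of small pitch. The base is a long thin cigar, with a definite amount of Yang-Mills energy near its tip, although the total space does not move at all. The fibres over the tip are very short, so a weighted integral hardly sees it. A proof of the Type III bound along our lines would have to show that such tips disappear.

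For a nontrivial bundle over $S^2$ the universal cover is $S^3 \times \R^{N-1}$, and Theorem \ref{singularities} applies with $k = n-3$. Thus any finite time singularity has a blowup which is a finite quotient of $S^3 \times \R^{N-1}$ or $S^2 \times \R^N$. We expect that such a singularity always occurs, but we have not proved this.

\section{Appendix: Bumps of Curvature on Surfaces}

The lemma used in Section 5 is a two-dimensional relative of Hamilton's injectivity radius estimate at a bump of positive curvature \cite[Section 25]{Hamilton}. We derive it from the Fiala-Hartman inequality (see \cite[Theorem 4.4.1]{SST} or \cite[Section 2]{BC}), which says the following. Let $B_r$ be the closed ball of radius $r$ about a point of a complete surface with Gauss curvature $K$. For almost every $r$ it has piecewise smooth boundary, say of length $\ell(r)$, and for any two such radii $r_0 < r_1$,
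\begin{gather} \label{fiala}
\ell(r_1) - \ell(r_0) \leq \int_{r_0}^{r_1} \left( 2\pi\chi(B_r) - \int_{B_r} K \, dV \right) dr.
\end{gather}

\begin{lemma} \label{bump}
Given $a \in (0,1)$, there is $\eps > 0$ with the following property. Let $\Sigma$ be a closed oriented surface with $\chi(\Sigma) \leq 0$. Suppose that $-\eps \leq K \leq 1/a$ on $\Sigma$ and that $K \geq a$ on $B(y,a)$. Then $\Area B(y,a) \geq \eps$.
\begin{proof}
Put $A = \Area B(y,a)$ and $b = a + 7/a^2$, and let balls be centred at $y$. For $\eps \leq 1$, volume comparison gives $\Area B_b \leq C_a A$. If also $\eps \leq a/(2C_a)$, then
\begin{gather*}
\int_{B_r} K \, dV \geq \frac{aA}{2} \qquad \text{for } a \leq r \leq b.
\end{gather*}
In particular $B_b \neq \Sigma$, by Gauss-Bonnet. By the coarea formula there is a regular radius $r_0 \in (a/2,a)$ with $\ell(r_0) \leq 3A/a$. If $\chi(B_r) \leq 0$ for almost all $r \in (r_0,b)$, then (\ref{fiala}) gives
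\begin{gather*}
\ell(r_1) \leq \frac{3A}{a} - (r_1 - a) \frac{aA}{2} < 0
\end{gather*}
for regular $r_1 \in (a + 6/a^2, b)$, which is impossible. So $B_r$ is a disc for some $r \in (a/2,b)$.

If the injectivity radius at $y$ is at least $a/2$, then $K \leq 1/a$ bounds $A$ from below in terms of $a$. Otherwise, since the conjugate radius is at least $\pi\sqrt a$, Klingenberg's lemma provides a simple geodesic loop at $y$ of length less than $a$. This loop lies in $B_r$, and so it bounds a disc in $B_r$. That disc has total curvature at least $\pi$, hence area at least $\pi a$. Therefore $A \geq \pi a/C_a$.
\end{proof}
\end{lemma}

\end{document}
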